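\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Strong Haken via Tubing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Scharlemann's Strong Haken Theorem for $3$-manifolds that are
closed or have spherical boundary, by showing that the compressions in
the classical proof of Haken's Lemma can be undone. The argument is
elementary, does not assume Haken's Lemma, and applies to any finite
collection of disjoint spheres.
\end{abstract}

\section{Introduction}

A \emph{Heegaard splitting} presents a $3$-manifold as two handlebodies
glued along a surface:
\[ M = V \cup_S V'. \]
The spheres in $M$ that are easiest to see from this description consist
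of one disk in each handlebody, and so meet $S$ in a single circle. An
essential sphere of this kind is a \emph{Haken sphere}.

Haken's Lemma \cite{Haken} produces a Haken sphere from any essential
sphere. Its proof compresses the sphere along disks, and thereby loses
track of its isotopy class. Scharlemann \cite{Scharlemann} showed that
the isotopy class can be kept:

\begin{thm}[Strong Haken Theorem]\label{thm:strong}
Let $M$ be a compact, connected, orientable $3$-manifold which is closed
or has spherical boundary. Given any Heegaard splitting
$M = V\cup_S V'$, each essential sphere in $M$ is isotopic to a Haken
sphere.
\end{thm}

We know of three earlier proofs. Scharlemann's works with spines of the
splitting, and Taylor's \cite{Taylor} uses thin position and
amalgamation. Both allow arbitrary boundary, and both also treat properly
embedded disks, which we do not consider. The shortest is due to Hensel
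and Schultens \cite{HS}, in the generality stated above. It takes Haken's
Lemma as input, and adds the connectivity of a sphere complex, a separate
argument for spheres bounding punctured balls, and a nested induction on
the genus and the number of boundary spheres.

The aim of this note is to show that the classical proof of Haken's Lemma
already gives Theorem~\ref{thm:strong}, once one observation is added. A
compression is undone by joining two spheres with a tube. If each sphere
meets $S$ in one circle, then the light bulb trick moves the core of the
tube into $S$, and the tubed sphere again meets $S$ in one circle. So one
may compress freely, provided that none of the resulting spheres is
thrown away. This leads to a stronger statement, which contains both
Theorem~\ref{thm:strong} and Haken's Lemma.

\begin{thm}\label{thm:systems}
Let $M=V\cup_S V'$ be as in Theorem~\ref{thm:strong}. Any finite union of
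disjoint spheres in the interior of $M$ can be isotoped so that each of
its components meets $S$ transversely in exactly one circle.
\end{thm}

Both ingredients have a history. The count in Section~\ref{sec:proof} is a
streamlined form of Haken's argument as presented by Jaco
\cite[II.7]{Jaco}. Casson and Gordon \cite[Lemma~1.1]{CG} ran that
argument for systems, and recorded that it uses only isotopies and
compressions. The light bulb trick is used in \cite{Scharlemann}, in a
form due to Hass and Thompson \cite{HT}. Our Lemma~\ref{lem:arc} is the
first step in the proof of \cite[Lemma~3.7]{HS}, and we prove it in the
way suggested in a footnote there. Tubing along an arc in $S$ also occurs
in the bubble moves of Freedman and Scharlemann \cite{FS}. Our
contribution is to use Lemma~\ref{lem:arc} to reverse arbitrary
compressions (Proposition~\ref{prop:tube}) inside Haken's argument. This
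removes the sphere complex, all distinctions between types of spheres,
and the induction over manifolds.

\section{Heegaard Splittings and Spheres}

This section fixes terminology and contains only standard material. We
work in the smooth category. Besides general position and isotopy
extension, we use two textbook facts: a sphere in a $3$-ball bounds a
ball (Alexander's Theorem), and cutting a handlebody along disjoint
properly embedded disks yields handlebodies.

\subsection{Heegaard Splittings}

For manifolds with spherical boundary we follow the convention of
\cite{HS}.

\begin{defn}
A \emph{spotted handlebody} is a handlebody together with finitely many
disjoint disks in its boundary, called \emph{spots}. A \emph{Heegaard
splitting} $M=V\cup_S V'$ writes $M$ as a union of two spotted
handlebodies, where $S=V\cap V'$ is obtained from each of $\partial V$
and $\partial V'$ by deleting the interiors of the spots.
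\end{defn}

Each component of $\partial M$ is then a sphere made of one spot of $V$
and one spot of $V'$. We call it a \emph{puncture}. The closed case is
the case without spots, and needs no separate treatment.

\subsection{Haken Systems}

\begin{defn}
A \emph{sphere system} is a finite union of disjoint embedded spheres in
the interior of $M$. Inessential and parallel spheres are allowed. It is
a \emph{Haken system} if each of its spheres meets $S$ transversely in
exactly one circle.
\end{defn}

\begin{rem}\label{rem:cut}
If $M$ is cut along a Haken system $\Sigma$, then every component
inherits a Heegaard splitting. Indeed, $\Sigma$ meets $V$ and $V'$ in
disks, so it cuts them into handlebodies, on which the copies of these
disks are new spots. The complement of the spots in the boundary of a
handlebody is connected, so these handlebodies are glued in pairs.
\end{rem}

\subsection{Surfaces in Handlebodies}

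Let $P$ be a properly embedded surface in a handlebody $H$. A circle or
proper arc in $P$ is \emph{essential} if it does not cut off a disk from
$P$. A \emph{compressing disk} is a disk $E$ in the interior of $H$ such
that $E\cap P=\partial E$ is an essential circle. A
\emph{$\partial$-compressing disk} is a disk $E\subset H$ whose boundary
is the union of an essential arc $E\cap P$ and an arc $E\cap\partial H$.
We include a proof of the following well-known fact for completeness.

\begin{lem}\label{lem:disk}
Let $H$ be a spotted handlebody, and let $P\subset H$ be a compact,
properly embedded surface that misses the spots and has no closed
components. If some component of $P$ is not a disk, then $P$ has a
compressing or $\partial$-compressing disk that misses the spots.
\end{lem}

\begin{proof}
The spots are disks disjoint from $P$, so any $\partial$-compressing disk
can be pushed off them. We therefore ignore them. Among all finite unions
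$\Delta$ of disjoint disks that are transverse to $P$ and cut $H$ into
balls, choose one for which $\Delta\cap P$ has the fewest components.

Every component of $\Delta\cap P$ is essential in $P$. Otherwise some
component $\gamma$ cuts off a disk $D\subset P$ with
$D\cap\Delta=\gamma$. If $\gamma$ is a circle, then $D$ and a subdisk of
$\Delta$ bound a ball, across which we isotope $\Delta$. If $\gamma$ is
an arc, we replace the disk of $\Delta$ containing it by the two disks
obtained by surgery along $D$; the new family still cuts $H$ into balls.
Either move contradicts minimality.

Hence, if $\Delta\cap P\neq\emptyset$, the required disk is cut off from
$\Delta$ by an innermost circle or, if there are no circles, by an
outermost arc. If $\Delta\cap P=\emptyset$, cut $H$ along $\Delta$ and
along the disk components of $P$. One of the resulting balls $B$ meets
the union $P_0$ of the other components. An innermost circle of
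$\partial P_0$ on $\partial B$ bounds a disk there, and pushing this disk
slightly into $B$ gives a compressing disk.
\end{proof}

\section{Tubing}

Here we show that a compression of a sphere system can be undone without
leaving the class of Haken systems.

\subsection{Arcs between Punctures}

\begin{lem}[Light bulb trick]\label{lem:arc}
Let $M=V\cup_S V'$ be a Heegaard splitting. A properly embedded arc
$\alpha\subset M$ joining two different punctures is properly isotopic to
an arc in $S$.
\end{lem}

\begin{proof}
Each of $V,V'$ is a regular neighbourhood of a graph having one leaf at
the centre of each spot. The complement of these two graphs in $M$ is a
product $S\times(-1,1)$, with $S=S\times\{0\}$. By general position,
$\alpha$ lies in this product, and its projection to $S$ is an immersed
arc with finitely many transverse double points. If there are none, then
a vertical isotopy moves $\alpha$ into $S$. So it suffices to reduce
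their number.

Follow $\alpha$ from one of its ends, on the puncture $\delta$ say, until
just after it first passes through a double point $x$. This initial
segment $\alpha_0$ has embedded projection, so after a vertical isotopy
$\alpha_0\subset S$. The other strand at $x$ then passes on one side of
$S$, say in $V$. Drag a short piece of that strand backwards along
$\alpha_0$, staying on this side, until it is close to $\delta$. Then
swing it over the spot $\delta\cap V$. Nothing is in the way: $x$ is the
only double point on $\alpha_0$, and $\alpha$ meets a thin collar of
$\delta$ only in $\alpha_0$, because its other end is on a different
puncture.

In the projection, the short piece through $x$ has been replaced by a
detour that runs along one side of $\alpha_0$, around the circle
$\delta\cap S$, and back along the other side. The detour crosses
nothing, so there is one double point fewer.
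\end{proof}

\subsection{Undoing a Compression}

Let $\Sigma$ be a sphere system, and let $E$ be a disk in the interior of
$M$ with $E\cap\Sigma=\partial E$. Thicken $E$ to $E\times[-1,1]$,
meeting $\Sigma$ in the annulus $\partial E\times[-1,1]$. To
\emph{compress} $\Sigma$ along $E$ is to replace this annulus by
$E\times\{\pm1\}$. One sphere of $\Sigma$ becomes two, and we keep both.

\begin{prop}\label{prop:tube}
Let $\Sigma'$ be obtained from a sphere system $\Sigma$ by a compression.
If $\Sigma'$ is isotopic to a Haken system, then so is $\Sigma$.
\end{prop}

\begin{proof}
The system $\Sigma$ is recovered by tubing $\Sigma'$ along the core arc
$\alpha$ of $E\times[-1,1]$. This arc meets $\Sigma'$ only in its
endpoints, which lie on different spheres. After applying an ambient
isotopy to $\Sigma$, $\Sigma'$ and $\alpha$ together, we may assume that
$\Sigma'$ is a Haken system.

Cut $M$ along $\Sigma'$. Then $\alpha$ joins two different punctures of
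one component, so by Remark~\ref{rem:cut} and Lemma~\ref{lem:arc} it can
be isotoped into $S$. During this isotopy its endpoints stay on $\Sigma'$
and its interior stays off $\Sigma'$. Hence the isotopy class of the
tubed system does not change.

A thin tube around $\alpha\subset S$ meets $S$ in two arcs parallel to
$\alpha$. The tubed sphere therefore meets $S$ in a band sum of two
distinct circles, which is a single circle. All other spheres of
$\Sigma'$ are untouched, so the tubed system is Haken.
\end{proof}

\section{Strong Haken Theorem}\label{sec:proof}

We now prove Theorem~\ref{thm:systems}. Theorem~\ref{thm:strong} is the
special case of one essential sphere.

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
Any sphere system can be isotoped so that it is transverse to $S$ and
each of its spheres meets $S$: use an ambient isotopy to bring a point of
each sphere to $S$. Call a system $\Sigma$ in this position a
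\emph{counterexample} if it is not isotopic to a Haken system.

The surface $S$ cuts $\Sigma$ into connected planar surfaces with
nonempty boundary, which we call \emph{pieces}. For a piece $F$, let
$r(F)$ be its number of boundary circles minus one, so that $r(F)=0$
exactly when $F$ is a disk. Let $n$ be the number of spheres of $\Sigma$,
let $v$ be the number of pieces in $V$, and let $d'$ be the number of
disk pieces in $V'$. Set
\[ c = v+d'-2n, \qquad q=\sum_{F\subset V'} r(F)^2. \]
Every sphere contains at least two disk pieces, and $v+d'$ counts every
disk piece, so $c\geq0$.

Suppose that there is a counterexample. Choose one, together with a
labelling of the two handlebodies as $V$ and $V'$, so that $(c,q)$ is
lexicographically minimal.

Some piece in $V'$ is not a disk. Suppose otherwise. Then $v+d'$ is the
total number of pieces. Since $\Sigma$ is not Haken, some piece in $V$ is
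not a disk. After exchanging the labels $V$ and $V'$ this piece is no
longer counted, so $c$ decreases, contrary to our choice.

Lemma~\ref{lem:disk} now gives a compressing or $\partial$-compressing
disk $E$ for $\Sigma\cap V'$ that misses the spots. Let $F$ be the piece
that it meets. In both cases we find a counterexample for which $c$ is no
larger and $q$ is smaller.

\paragraph{Compression}
Compress $\Sigma$ along $E$. As $\partial E$ is essential in the planar
surface $F$, there are circles of $\partial F$ on both sides of it. So
both new spheres meet $S$, and by Proposition~\ref{prop:tube} the new
system is again a counterexample. The piece $F$ is replaced by two pieces
with $r(F_1)+r(F_2)=r(F)-1$, so $q$ decreases. Moreover $v$ is unchanged,
$d'$ grows by at most two, and $n$ grows by one, so $c$ does not
increase.

\paragraph{Boundary Compression}
Isotope $\Sigma$ by pushing the arc $a=E\cap F$ across $E$ into $V$. This
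transfers a band neighbourhood of $a$ from $\Sigma\cap V'$ to
$\Sigma\cap V$, and yields a counterexample with the same $n$.

Suppose that $a$ joins two different boundary circles of $F$. Since every
circle separates a sphere, these circles adjoin different pieces in $V$.
The band merges those pieces, so $v$ drops by one. The piece $F$ stays
connected and $r(F)$ drops by one. Thus $q$ decreases and $d'$ grows by
at most one, so $c$ does not increase.

Suppose instead that both ends of $a$ lie on the same boundary circle.
Then $v$ is unchanged. The arc $a$ separates $F$ into two pieces with
$r(F_1)+r(F_2)=r(F)$, and neither is a disk because $a$ is essential.
Hence $d'$ and $c$ are unchanged, while $q$ decreases because
$r(F_1)^2+r(F_2)^2<r(F)^2$.

\medskip
Each case contradicts the minimality of $(c,q)$, so there is no
counterexample.
\end{proof}

\end{document}
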